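\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cc}{\subset\subset}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Ricci flow under local spectral lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a local Ricci flow, with uniform existence time and curvature decay $C/t$, from any metric that satisfies a Sobolev inequality and is almost weakly $\mathrm{PIC}_1$ in the spectral sense. The curvature assumption is that the negative part of the curvature has a small form bound relative to the Laplacian. This extends the existence theorems of Lai and Hochard for pointwise bounds, and of Lee for strong Kato bounds, to a scale-critical condition. No completeness, upper volume bound or pointwise curvature bound is assumed.

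As an application, a complete manifold with a Euclidean Sobolev inequality is diffeomorphic to $\mathbb R^n$ if the negative part of its $\mathrm{PIC}_1$ curvature is sufficiently small in $L^{n/2}$.
\end{abstract}

\section{Introduction and main results}

Hamilton's Ricci flow \cite{Ham} deforms a Riemannian metric by the equation
\[
\partial_t g(t)=-2\Ric(g(t)).
\]
Many of its applications rest on curvature conditions that the flow preserves; see \cite{BS,Wil}. Throughout the paper $n\ge3$, and $\mathcal C$ is the cone of algebraic curvature operators satisfying one of the following preserved conditions:
\begin{enumerate}
\item non-negative curvature operator;
\item 2-non-negative curvature operator;
\item weakly $\mathrm{PIC}_2$ (the product with $\mathbb R^2$ has non-negative isotropic curvature);
\item weakly $\mathrm{PIC}_1$ (the product with $\mathbb R$ has non-negative isotropic curvature).
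\end{enumerate}
The last is the weakest, and for $n=3$ it means $\Ric\ge0$. With $\mathrm I$ the curvature operator of the unit sphere, the negative part of the curvature is
\[
\ell=\min\{a\ge0:\Rm+a\mathrm I\in\mathcal C\}.
\]

Bamler, Cabezas-Rivas and Wilking \cite{BCW} proved that a bound $\ell\le\alpha_0$ is preserved up to a constant factor, for a uniform time, on complete non-collapsed manifolds of bounded curvature. Local versions for all four cones are due to Lai \cite[Theorem 1.1]{Lai} and Hochard \cite{Hoc}, after work of Simon and Topping \cite{ST1,ST2} in dimension three. On closed manifolds, Lee \cite{Lee} replaced the pointwise bound by a strong Kato bound, which is a Dini condition on the decay of the Kato constant of $\ell$ at small scales. In all of these results $\sup\ell(\cdot,t)$ has a uniformly bounded integral in time, and the proofs depend on this.

Scale-critical hypotheses have been treated in other settings. In \cite{CCL,CHL,CM1,CM2,Mar} the whole curvature tensor is small in $L^{n/2}$. In \cite{CLL} the initial metric is a small $L^\infty$ perturbation of a non-collapsed metric with $\ell\le1$.

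Here we impose a scale-critical condition on $\ell$ alone, namely a lower bound for the spectrum of $-\varepsilon\Delta-\ell$. We write $B_t$, $d_t$ and $V_t$ for balls, distance and volume with respect to $g(t)$.

\begin{theorem}\label{main}
Given $n\ge3$ and $S\ge1$, there are positive constants $\varepsilon_0,\tau,C$, depending only on $n$ and $S$, with the following property. Let $(M^n,g_0)$ be a Riemannian manifold, not necessarily complete, with $B_0(x_0,s_0)\cc M$ for some $s_0>2$. Let $\varepsilon\in[0,\varepsilon_0]$ and $\alpha_0\in[0,1]$. Suppose that for all $x\in B_0(x_0,s_0-1)$ and $\varphi\in C_c^\infty(B_0(x,1))$,
\begin{align}
\int\ell\,\varphi^2\,dV_0&\le\varepsilon\int|\nabla\varphi|^2\,dV_0+\alpha_0\int\varphi^2\,dV_0,\label{spec}\\
\Big(\int|\varphi|^{\frac{2n}{n-2}}\,dV_0\Big)^{\frac{n-2}{n}}&\le S\int\big(|\nabla\varphi|^2+\varphi^2\big)\,dV_0.\label{sob}
\end{align}
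Then there is a smooth Ricci flow $g(t)$, $t\in[0,\tau]$, on $B_0(x_0,s_0-\frac32)$ with $g(0)=g_0$, such that at every $(x,t)\in B_0(x_0,s_0-2)\times(0,\tau]$,
\begin{equation}\label{concl}
\begin{cases}
|\Rm|\le C/t,\qquad \inj\ge\sqrt{t/C},\\[2pt]
\Rm+C\big(\varepsilon/t+\alpha_0+t\big)\,\mathrm I\in\mathcal C,\\[2pt]
C^{-1}t^{n/2}\le V_0\big(B_t(x,\sqrt t)\big)\le Ct^{n/2}.
\end{cases}
\end{equation}
\end{theorem}

For $n\ge3$, Lai's theorem is the case $\varepsilon=0$. Indeed, $\ell\le\alpha_0$ and a lower bound for the volume of unit balls give a Sobolev inequality on balls of radius $\frac14$ \cite{SC}. One then applies Theorem \ref{main} to $16g_0$ and restricts to times $t\le\alpha_0$.

Lee's hypotheses also imply ours after a controlled rescaling. A Kato bound gives \eqref{spec} at small scales, and the heat kernel and volume bounds in \cite[Section 2]{Lee} give \eqref{sob}. Theorem \ref{main} removes compactness and the Dini condition from his existence theorem, and requires no decay at small scales.

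By H\"older's inequality and \eqref{sob}, the theorem applies whenever $\|\ell\|_{L^{n/2}}\le\varepsilon_0/S$ on unit balls. It also allows $\ell$ to behave like a small inverse-square potential. Example \ref{example} gives metrics that satisfy the hypotheses uniformly although their unit balls have arbitrarily large volume, so no volume comparison is available at time zero.

The first application is global existence.

\begin{cor}\label{global}
Let $(M^n,g_0)$ be complete and satisfy \eqref{spec} and \eqref{sob} on every unit ball, with $\varepsilon\le\varepsilon_0(n,S)$ and $\alpha_0\le1$. Then there is a complete Ricci flow on $M\times[0,\tau]$ that starts at $g_0$ and satisfies \eqref{concl}.
\end{cor}

If the hypotheses hold at every scale, they determine the manifold.

\begin{cor}\label{gap}
Let $(M^n,g_0)$ be complete and connected. Suppose that for some $\varepsilon\le\varepsilon_0(n,S)$ and all $\varphi\in C_c^\infty(M)$,
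\[
\|\varphi\|_{L^{2n/(n-2)}}^2\le S\int|\nabla\varphi|^2\,dV_0,\qquad \int\ell\,\varphi^2\,dV_0\le\varepsilon\int|\nabla\varphi|^2\,dV_0.
\]
Then there is a complete Ricci flow on $M\times[0,\infty)$ starting at $g_0$, with $|\Rm|\le C/t$, $\inj\ge\sqrt{t/C}$ and $\ell\le C\varepsilon/t$. Moreover $M$ is diffeomorphic to $\mathbb R^n$. In particular, these conclusions hold with $\varepsilon=\varepsilon_0$ under the first inequality and $\|\ell\|_{L^{n/2}(M)}\le\varepsilon_0/S$.
\end{cor}

For $\ell=0$ the topological conclusion is due to He and Lee \cite{HL}. For versions with $\|\Rm\|_{L^{n/2}}$ small see \cite{CHL,CM1,CM2}, and for related work on spectral Ricci bounds in dimension three see Carron \cite{Car}. Our $\varepsilon_0$ is not explicit, so we do not recover statements with explicit thresholds.

The last application extends \cite[Corollary 1.3]{Lai}.

\begin{cor}\label{limit}
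Let $(M_i^n,g_i,x_i)$ be connected pointed manifolds satisfying the hypotheses of Corollary \ref{global} with the same $S$. Suppose that $\Vol\,B_{g_i}(x,r)\le v_1r^n$ for all $i$, $x\in M_i$ and $r\le1$. Then a subsequence converges in the pointed Gromov--Hausdorff sense, and the limit is homeomorphic to a smooth $n$-manifold by a locally bi-H\"older map.
\end{cor}

We now sketch the proof of Theorem \ref{main}. The flow is built by the inductive extension scheme of \cite{Hoc,ST2,Lai}, and the starting point for the estimates is the inequality
\begin{equation}\label{evol}
(\partial_t-\Delta)\ell\le\scal\,\ell+c_n\ell^2
\end{equation}
of \cite{BCW}. The expected bound $\ell\le C\varepsilon/t$ is not integrable in time. This causes two difficulties.

First, the quadratic term in \eqref{evol} cannot be removed by an integrating factor. In Section 3 we bound its contribution by a Newtonian-type energy of the measure $\ell\,dV_0$, defined with the evolving distances. We estimate this energy by inserting its own potential into \eqref{spec}. On $\mathbb R^n$, the link between form bounds and energies is due to Kerman and Sawyer \cite{KS}; for its use in superlinear equations see \cite{KV}.

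Second, that argument needs the Dirichlet energy at time $0$ of a cut-off function made at time $t$, while $g(0)$ and $g(t)$ are not uniformly comparable in either direction. In Section 4 we compare them in an integral sense on balls much larger than $\sqrt t$, using a theorem of Bru\`e, Mondino and Semola \cite{BMS}. The comparison constant is $2$, whatever the constant in $|\Rm|\le C/t$. Hence \eqref{sob} gives a non-collapsing constant at time $t$ that does not deteriorate in the induction, which is carried out in Section 5. Section 6 contains the corollaries and the example.

\section{Preliminaries}

Ricci flows are smooth up to the initial time and may be incomplete. Distances are intrinsic distances in the domain $N$ of the flow. We put $\kappa=n(n-1)$ and normalize $|\Rm|$ so that it bounds the absolute values of the sectional curvatures. For each of the four cones, $\Ric\ge-(n-1)\ell$, and hence $\scal\ge-\kappa\ell$.

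\subsection{Known results}

By \cite[Proposition 2.2]{BCW}, inequality \eqref{evol} holds in the sense of lower barriers; for $n=3$ see also \cite[Section 3]{Lee}. The function $\ell$ is a convex, Lipschitz, $O(n)$-invariant function of $\Rm$. It is therefore locally semiconvex on space-time, and $|\nabla\ell|\le C(n)|\nabla\Rm|$. In particular \eqref{evol} holds almost everywhere. The singular part of the Laplacian of a semiconvex function is non-negative, so an inequality of this form that holds almost everywhere also holds distributionally.

\begin{lem}[Shrinking Lemma, {\cite[Corollary 3.3]{ST1}}]\label{shrink}
There is $\beta=\beta(n)\ge1$ with the following property. If a Ricci flow satisfies $|\Rm|\le A/t$ on $N\times(0,T]$, if $0\le s\le t\le T$, and if $B_s(x,r)\cc N$, then $B_t(x,r-\beta\sqrt{At})\subset B_s(x,r)$.
\end{lem}

\begin{lem}[Extension Lemma, {\cite[Corollaire IV.1.2]{Hoc}, \cite[Proposition 4.2]{LTop}}]\label{extend}
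There is $\Theta=\Theta(n)\ge1$ with the following property. If $|\Rm|\le\rho^{-2}$ on $(N,h)$, then on $\{x:B_h(x,\rho)\cc N\}$ there is a Ricci flow $h(t)$, $t\in[0,\rho^2/\Theta]$, with $h(0)=h$ and $|\Rm|\le\Theta\rho^{-2}$.
\end{lem}

\begin{lem}[Curvature Decay Lemma, {\cite[Lemma 3.4]{Lai}}]\label{decay}
Given $v>0$, there are $C_0\ge1$ and $T_0>0$, depending on $n$ and $v$, with the following property. Let $g(t)$ be a Ricci flow on $N\times[0,T]$ with $T\le T_0r^2$ and $\ell\le r^{-2}$. If $B_t(x,r)\cc N$ for all $t$ and $V_0(B_0(x,r))\ge vr^n$, then $|\Rm|(x,T)\le C_0/T$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.2]{BMS}}]\label{bms}
Let $X^n$ be a complete manifold without boundary, with $\Ric\ge-(n-1)$ and $\Vol\,B(y,1)\ge v>0$. Let $\omega_n$ be the volume of the Euclidean unit ball. Then for all $\rho>0$,
\[
\int_{B(y,1)}\Big|1-\frac{\Vol\,B(z,\rho)}{\omega_n\rho^n}\Big|\,dV(z)\le C(n,v)\,\rho.
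\]
\end{lem}

\subsection{Controlled flows}

\begin{defn}
Let $A,L\ge1$. A Ricci flow on $N\times[0,1]$ is \emph{$(A,L)$-controlled} if for all $t\in(0,1]$ we have
\[
|\Rm|\le\frac At,\qquad \ell\le\frac1{8(n-1)t},
\]
and $V_t(B_t(x,r))\ge r^n/A$ whenever $r\le L\sqrt t$ and $B_t(x,r)\cc N$.
\end{defn}

The expansion of the metric is measured by
\[
w_t(x)=\exp\Big((n-1)\int_0^t\ell(x,s)\,ds\Big)\ge1.
\]
On a controlled flow, the evolution of the metric gives, for $0<s\le t\le1$,
\begin{gather}
|\nabla\varphi|_0\le w_t|\nabla\varphi|_t,\qquad dV_s\le w_t^n\,dV_0,\qquad w_t\le(t/s)^{1/8}w_s,\label{w}\\
g(t)\le(t/s)^{1/4}g(s),\qquad dV_s\le(t/s)^{\kappa A}\,dV_t.\label{gcomp}
\end{gather}
In particular,
\begin{equation}\label{balls}
B_s(x,r)\subset B_t\big(x,(t/s)^{1/8}r\big),\qquad B_s(x,k\sqrt s)\subset B_t(x,k\sqrt t).
\end{equation}
If $B_1(x,1)\cc N$, then Shi's estimates \cite{Shi} and the estimate of Cheeger, Gromov and Taylor \cite{CGT} give
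\begin{equation}\label{bg}
|\nabla\Rm|(x,t)\le C(n,A)\,t^{-3/2},\qquad \inj_{g(t)}(x)\ge\sqrt t/C(n,A).
\end{equation}
By Bishop--Gromov, if $k\ge1$ and $B_t(x,3k\sqrt t)\cc N$, then $B_t(x,k\sqrt t)$ is covered by $C(n,k)$ balls of $g(t)$-radius $\sqrt t$ centered in it. We refer to this fact as \emph{covering}.

\begin{lem}\label{growth}
Let the flow be $(A,1)$-controlled and put $m=4\kappa A+2n$. If $R,k\ge1$, $s\in(0,1]$ and $B_1(x,R)\cc N$, then
\[
V_s\big(B_s(x,k\sqrt s)\cap B_1(x,R)\big)\le C(n,R)\,k^ms^{n/2}.
\]
\end{lem}

\begin{proof}
If $t=k^4s\le1$, then $B_s(x,k\sqrt s)\subset B_t(x,\sqrt t)$ by \eqref{balls}. By \eqref{gcomp} and Bishop--Gromov, the $g(s)$-volume of this set is at most $C(n)k^{4\kappa A}t^{n/2}$. If $k^4s>1$, then $V_s(B_1(x,R))\le C(n,R)s^{-\kappa A}\le C(n,R)k^ms^{n/2}$.
\end{proof}

\subsection{Time-independent test functions}

The next lemma takes the place of heat kernel estimates. Its point is that the Hessian bound is integrable in $s$.

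\begin{lem}\label{test}
Let the flow be $(A,1)$-controlled, with $B_1(p,R+3)\cc N$. For $x\in B_1(p,R)$ and $t\in(0,1]$ there is a smooth function $f$ on $B_1(p,R)$ such that $|f-d_t(x,\cdot)|\le\sqrt t$ and, for all $s\in(0,t]$,
\[
|\nabla f|_s\le C(t/s)^{1/8},\qquad |\nabla^2_{g(s)}f|_s\le Ct^{-1/2}(t/s)^{3/4},\qquad C=C(n,A).
\]
\end{lem}

\begin{proof}
By \eqref{bg} and the curvature bound, there is a partition of unity $\{\theta_i\}$ on $B_1(p,R)$ of bounded multiplicity, with $\theta_i$ supported in a ball $B_t(y_i,\sqrt t)$ and $|\nabla^j\theta_i|_t\le Ct^{-j/2}$ for $j=1,2$. Then $f=\sum_id_t(x,y_i)\theta_i$ has the stated properties at $s=t$.

By \eqref{gcomp}, a covariant $j$-tensor satisfies $|\cdot|_s\le(\sigma/s)^{j/8}|\cdot|_\sigma$ for $s\le\sigma$. This gives the gradient bound. Since $\partial_\sigma\nabla^2_{g(\sigma)}f=\nabla\Ric*df$, it also gives
\[
|\nabla^2_{g(s)}f|_s\le Ct^{-1/2}(t/s)^{1/4}+C\int_s^t(\sigma/s)^{1/4}\sigma^{-3/2}(t/\sigma)^{1/8}\,d\sigma\le Ct^{-1/2}(t/s)^{5/8}.\qedhere
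\]
\end{proof}

\section{An estimate for the negative part of the curvature}

In this section we estimate $\ell$, assuming an integral comparison between $g(0)$ and $g(t)$.

\begin{prop}\label{A}
Given $A,K\ge1$ and $\eta\in(0,1)$, there is $D_0=D_0(n,A,\eta)\ge10$ such that for each $D\ge D_0$ there are $\varepsilon_1,C_1>0$, depending on $n,A,K,D$, with the following property. Let $(N,g(t))$ be $(A,1)$-controlled, with $B_1(p,10D)\cc N$. Suppose that
\begin{equation}\label{V}
\int_{B_t(y,\sqrt t)}w_t^n\,dV_0\le Kt^{n/2}\quad\text{whenever }B_t(y,\sqrt t)\cc N,
\end{equation}
and that for some $\varepsilon,\alpha\in[0,\varepsilon_1]$ and all $\varphi\in C_c^\infty(N)$,
\begin{equation}\label{F}
\int\ell(\cdot,0)\,\varphi^2\,dV_0\le\varepsilon\int|\nabla\varphi|_0^2\,dV_0+\alpha\int\varphi^2\,dV_0.
\end{equation}
Then for all $x\in B_1(p,D/2)$ and $0<s\le t\le1$,
\begin{align*}
\ell(x,t)&\le C_1(\varepsilon/t+\alpha)+\eta t,\\
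\int_{B_t(x,\sqrt t)}\ell(\cdot,s)\,dV_s&\le\big(C_1(\varepsilon/t+\alpha)+\eta K\big)\,t^{n/2}.
\end{align*}
\end{prop}

\begin{proof}
We may assume $\alpha>0$. Constants $C$ depend on $n,A,K,D$ unless indicated otherwise.

\medskip\noindent\textbf{Step 1. Localization.}
We subtract a barrier, in the spirit of the local maximum principle of Lee and Tam \cite{LTam}. Lemma \ref{test}, applied at $(p,1)$, gives a time-independent cut-off $\chi$ with values in $[0,1]$, equal to $1$ on $B_1(p,D)$ and supported in $B_1(p,3D/2)$, such that
\[
|\nabla\chi|_t^2+|\Delta_{g(t)}\chi|\le C(n,A)D^{-1}t^{-3/4}.
\]
Put $q=\kappa A+2c_n+1$. On $\{\chi>0\}$ let
\[
b=\eta\,t^q\chi^{-8(q+1)},\qquad u=(\ell-b)_+,
\]
and extend $u$ by zero. For $t>0$ the function $u$ vanishes near $\{\chi=0\}$, so it is locally semiconvex on $N\times(0,1]$.

Where $u>0$ we have $b<1/t$, and hence $\chi^{-2}\le\eta^{-1}t^{-1/4}$. At such points
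\[
\Delta b\le C(n,A)\,\chi^{-2}\big(|\nabla\chi|^2+|\Delta\chi|\big)\,b\le b/t,
\]
provided $D\ge D_0(n,A,\eta)$. Thus $(\partial_t-\Delta)b\ge\scal\,b+2c_nb^2$ there. Since $\ell^2\le2u^2+2b^2$, inequality \eqref{evol} gives
\begin{equation}\label{u}
(\partial_t-\Delta)u\le\scal\,u+2c_nu^2,\qquad 0\le u\le1/t.
\end{equation}
This also holds almost everywhere on $\{u=0\}$, where $u$ attains its minimum. So it holds distributionally on $N\times(0,1]$.

\medskip\noindent\textbf{Step 2. The comparison function.}
Let $W=B_1(p,2D)$, and let $\mu$ be the restriction of $(\ell(\cdot,0)+\alpha)\,dV_0$ to $W$. By \eqref{F}, compactly supported Lipschitz functions satisfy
\begin{equation}\label{Fmu}
\int\varphi^2\,d\mu\le\varepsilon\int|\nabla\varphi|_0^2\,dV_0+2\alpha\int\varphi^2\,dV_0.
\end{equation}
Take $\varphi=(2-d_t(y,\cdot)/\sqrt t)_+$ with $y\in W$. Then \eqref{w}, \eqref{V} and covering give
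\begin{equation}\label{morrey}
\mu\big(B_t(y,\sqrt t)\big)\le C(\varepsilon/t+\alpha)\,t^{n/2}.
\end{equation}

A \emph{$t$-net} will mean a maximal subset $\{y_i\}$ of $W$ that is $\sqrt t$-separated for $d_t$. The balls $B_t(y_i,\sqrt t)$ cover $W$ with bounded multiplicity. By Lemma \ref{growth} with $R=5D$ and the lower volume bound, a ball $B_t(y,k\sqrt t)$ with $y\in W$ and $k\ge1$ contains at most $Ck^m$ points of the net. Hence for $y\in W$,
\begin{equation}\label{sum}
\sum_ie^{-d_t(y,y_i)/(2\sqrt t)}\le C,\qquad\int_We^{-d_t(y,\cdot)/(2\sqrt t)}\,dV_t\le Ct^{n/2}.
\end{equation}
For $x\in W$ define
\[
U(x,t)=t^{-n/2}\int e^{-d_t(x,z)/\sqrt t}\,d\mu(z).
\]
By \eqref{morrey} and \eqref{sum},
\begin{equation}\label{U}
U(x,t)\le C(\varepsilon/t+\alpha).
\end{equation}

\medskip\noindent\textbf{Step 3. The energy estimate.}
Fix $y\in W$ and $t\in(0,1]$, and let $\mu'$ be the restriction of $\mu$ to $B_t(y,3\sqrt t)$. Put
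\[
P_s(k)=\int\mu'\big(B_s(z,k\sqrt s)\big)\,d\mu'(z),\qquad \mathcal E=\int_0^ts^{-n/2}P_s(2)\,ds.
\]
We claim that
\begin{equation}\label{energy}
\mathcal E\le C(\varepsilon+\alpha)\,\mu\big(B_t(y,3\sqrt t)\big).
\end{equation}
First, if $\{y_i\}$ is an $s$-net and $B^i=B_s(y_i,\sqrt s)$, then
\begin{equation}\label{double}
P_s(6)\le\sum_{d_s(y_i,y_j)<8\sqrt s}\mu'(B^i)\mu'(B^j)\le C\sum_i\mu'(B^i)^2\le CP_s(2).
\end{equation}
Now set $a_s(x)=s^{-n/2}\mu'(B_s(x,3\sqrt s))$ and
\[
\varphi(x)=\int_0^ts^{-n/2}\int\Big(3-\frac{d_s(x,z)}{\sqrt s}\Big)_+d\mu'(z)\,ds,\qquad F=\int_0^ts^{-1/2}w_sa_s\,ds.
\]
The density of $\mu'$ is bounded, so by \eqref{V} the functions $a_s$ are bounded uniformly in $s$. Thus $\mathcal E$ is finite, and $\varphi$ is Lipschitz with compact support. We have $\int\varphi\,d\mu'\ge\mathcal E$ and $\varphi\le3F$. By \eqref{w}, $|\nabla\varphi|_0\le F$ almost everywhere.

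Let $s\le\sigma\le t$. If $x\in B_s(z,3\sqrt s)$, then \eqref{balls} gives $a_\sigma(x)\le\sigma^{-n/2}\mu'(B_\sigma(z,6\sqrt\sigma))$. Using Fubini's theorem, \eqref{w}, \eqref{V} and covering, we obtain
\begin{align*}
\int w_sw_\sigma a_sa_\sigma\,dV_0
&\le(\sigma/s)^{1/8}s^{-n/2}\int\Big(\int_{B_s(z,3\sqrt s)}w_s^2a_\sigma\,dV_0\Big)d\mu'(z)\\
&\le C(\sigma/s)^{1/8}\sigma^{-n/2}P_\sigma(6).
\end{align*}
Since $\int_0^\sigma(s\sigma)^{-1/2}(\sigma/s)^{1/8}\,ds=8/3$, this and \eqref{double} give $\int F^2\,dV_0\le C\mathcal E$. By Cauchy--Schwarz and \eqref{Fmu},
\[
\mathcal E^2\le\mu'(N)\int\varphi^2\,d\mu\le C(\varepsilon+\alpha)\,\mu'(N)\,\mathcal E.
\]
This proves \eqref{energy}.

\medskip\noindent\textbf{Step 4. Comparison of $u$ with $U$.}
We show that $u\le\Lambda U$ on $W\times(0,1]$, for a constant $\Lambda\ge e/\omega_n$ to be chosen. As $t\to0$, uniformly on the support of $\chi$, we have
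\[
\ell(x,t)\to\ell(x,0),\qquad t^{-n/2}\mu\big(B_t(x,\sqrt t)\big)\to\omega_n\big(\ell(x,0)+\alpha\big).
\]
Since $\alpha>0$, the inequality holds for small times. It therefore suffices to prove it at $(x,t)$ assuming that it holds on $W\times(0,t/16]$.

Let $f$ be given on $B_1(p,3D)$ by Lemma \ref{test} for $(x,t)$. Put
\[
\psi=e^{-f/\sqrt t},\qquad J(s)=\int u(\cdot,s)\,\psi\,dV_s.
\]
Then $|\Delta_{g(s)}\psi|\le Ct^{-1/4}s^{-3/4}\psi$. The scalar curvature in \eqref{u} cancels against the derivative of $dV_s$, so for almost every $s\le t$,
\[
J'(s)\le Ct^{-1/4}s^{-3/4}J(s)+2c_n\int u^2\psi\,dV_s.
\]
Also $\limsup_{s\to0}J(s)\le\int\psi\,d\mu$, and $u\le16/t$ for $s\ge t/16$. Gronwall's inequality and the assumption on $(0,t/16]$ yield
\begin{equation}\label{gron}
\sup_{s\le t}J(s)\le C\int\psi\,d\mu+C\Lambda^2\int_0^{t/16}\!\!\int_WU^2\psi\,dV_s\,ds.
\end{equation}

Let $s\le t/16$. Take an $s$-net $\{y_i\}$ and put $B^i=B_s(y_i,\sqrt s)$. By Cauchy--Schwarz and \eqref{sum},
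\[
U(y,s)^2\le Cs^{-n}\sum_ie^{-d_s(y,y_i)/\sqrt s}\mu(B^i)^2.
\]
By \eqref{gcomp} we have $d_t/\sqrt t\le d_s/(2\sqrt s)$, so $\psi(y)\le C\psi(y_i)e^{d_s(y,y_i)/(2\sqrt s)}$. A second use of \eqref{sum} gives
\[
\int_WU^2\psi\,dV_s\le Cs^{-n/2}\sum_i\psi(y_i)\mu(B^i)^2\le Cs^{-n/2}\int\psi(z)\,\mu\big(B_s(z,2\sqrt s)\big)\,d\mu(z).
\]
Next take a $t$-net $\{z_j\}$. For $z\in B_t(z_j,\sqrt t)$ we have $B_s(z,2\sqrt s)\subset B_t(z_j,3\sqrt t)$. On the latter ball, $\psi$ is comparable to $\psi(z_j)$. Integrating in $s$ and applying \eqref{energy} at each $z_j$, we get
\[
\int_0^{t/16}\!\!\int_WU^2\psi\,dV_s\,ds\le C(\varepsilon+\alpha)\sum_j\psi(z_j)\,\mu\big(B_t(z_j,3\sqrt t)\big)\le C(\varepsilon+\alpha)\int\psi\,d\mu.
\]
Since $\int\psi\,d\mu\le e\,t^{n/2}U(x,t)$, inequality \eqref{gron} becomes
\begin{equation}\label{J}
\sup_{s\le t}J(s)\le C\big(1+\Lambda^2(\varepsilon+\alpha)\big)\,t^{n/2}U(x,t).
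\end{equation}

On $B_t(x,\sqrt t)\times[t/2,t]$ the geometry is bounded at scale $\sqrt t$, and we have $\psi\ge e^{-2}$ and $(\partial_s-\Delta)u\le Cu/t$. Moser's $L^1$ mean value inequality gives
\[
u(x,t)\le Ct^{-n/2}\sup_{s\le t}J(s)\le C_*\big(1+\Lambda^2(\varepsilon+\alpha)\big)U(x,t),
\]
with $C_*$ independent of $\Lambda$. We choose $\Lambda=\max\{2C_*,e/\omega_n\}$ and $\varepsilon_1=1/(2\Lambda^2)$. Then $u(x,t)\le\Lambda U(x,t)$, as required. In particular \eqref{J} holds for all $(x,t)\in W\times(0,1]$.

Finally, $\ell\le u+\eta t$ on $B_1(p,D)$, so the first assertion follows from \eqref{U}. The second follows from \eqref{J} and \eqref{U}, because $V_s(B_t(x,\sqrt t))\le Kt^{n/2}$ by \eqref{w} and \eqref{V}.
\end{proof}

\section{Volume distortion estimates}

We now argue in the opposite direction and recover \eqref{V} from the conclusions of Proposition \ref{A}. Volume is lost at the rate $\int\scal$. We therefore need to improve the bound $|\scal|\le C/t$, on average, by a power of $t$. The gain comes from the following lemma about a single metric. For an earlier use of the geodesic flow to obtain integral Ricci bounds, see \cite{Smi}.

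\begin{lem}\label{static}
Let $X^n$ be complete, with $\Ric\ge-H$ for some $H\ge0$ and $\Vol\,B(y,1)\ge v>0$. If $|\Rm|\le Q$ on $B(y,1)$, where $Q\ge1$, then
\[
\int_{B(y,1)}|\scal|\,dV\le C(n,H,v)\,Q^{2/3}.
\]
\end{lem}

\begin{proof}
On the unit tangent bundle, let $\Phi_\sigma$ be the geodesic flow, let $\lambda$ be the invariant Liouville measure, and put $E(\xi)=\Ric(\xi,\xi)+H\ge0$. Set $\rho=Q^{-1/3}/4$. Let $G$ be the set of unit vectors over $B(y,1)$ whose geodesics minimize on $[-\rho,\rho]$, and let $G'$ consist of the other unit vectors over $B(y,1)$.

For $\xi\in G$, apply the second variation formula with a cut-off equal to $1$ on $[-\rho/2,\rho/2]$. This gives $\int_{-\rho/2}^{\rho/2}E(\Phi_\sigma\xi)\,d\sigma\le C/\rho$. Hence, for every unit vector $\xi$,
\[
\int_0^{\rho/2}(E\,1_G)(\Phi_\sigma\xi)\,d\sigma\le C/\rho.
\]
The left side vanishes unless $\xi$ lies over $B(y,2)$. Integrating in $\xi$, we find $\int_GE\,d\lambda\le C\rho^{-2}$.

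Let $\theta(z)$ be the proportion of unit vectors at $z$ whose cut distance is less than $2\rho$. Comparison in polar coordinates gives
\[
\Vol\,B(z,4\rho)\le(1+C\rho^2)\big(1-\tfrac12\theta(z)\big)\,\omega_n(4\rho)^n.
\]
Lemma \ref{bms}, applied after a fixed rescaling to a bounded number of balls, now shows that $\int_{B(y,2)}\theta\,dV\le C\rho$. Every vector in $\Phi_{-\rho}(G')$ lies over $B(y,2)$ and has cut distance less than $2\rho$. Therefore $\lambda(G')\le C\rho$, and
\[
\int_{G\cup G'}E\,d\lambda\le C(\rho^{-2}+Q\rho)\le CQ^{2/3}.
\]
The average of $E$ over a fibre is $\scal/n+H\ge0$, so the lemma follows.
\end{proof}

\begin{prop}\label{B}
Given $A\ge1$, there is $L_0=L_0(n,A)$ such that for each $L\ge L_0$ there is $\delta_0=\delta_0(n,A,L)>0$ with the following property. Let $(N,g(t))$ be $(A,L)$-controlled, with $B_1(p,20L)\cc N$. Suppose that for some $\delta\le\delta_0$, all $y\in B_1(p,10L)$ and all $0<s\le t\le1$,
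\begin{equation}\label{small}
\ell(y,t)\le\frac\delta t,\qquad\int_{B_t(y,\sqrt t)}\ell(\cdot,s)\,dV_s\le\delta\,t^{\frac n2-1}.
\end{equation}
Then
\begin{align}
V_0(B_1(p,r))&\ge\tfrac12V_1(B_1(p,r))\quad\text{for }1\le r\le L,\label{lower}\\
\int_{B_1(p,L)}w_1^n\,dV_0&\le2V_1(B_1(p,2L)).\label{upper}
\end{align}
\end{prop}

\begin{proof}
Here $C$ depends only on $n$ and $A$, while $C_L$ may also depend on $L$. We assume $L\ge\max\{10^4,2\beta\sqrt A\}$.

\medskip\noindent\textbf{Step 1. Lower volume bounds.}
Let $y\in B_1(p,3L)$ and let $\Omega\subset B_t(y,3L\sqrt t)$ be open. By \eqref{small} and covering, and then by $\scal\ge-\kappa\ell$,
\begin{equation}\label{gain}
\int_\Omega\ell(\cdot,s)\,dV_s\le C_L\delta\,t^{\frac n2-1},\qquad V_s(\Omega)\ge V_t(\Omega)-C_L\delta\,t^{n/2}\qquad(0\le s\le t).
\end{equation}
For small $\delta$ this gives \eqref{lower}.

Now fix $s\in(0,1]$. With $m$ as in Lemma \ref{growth}, put
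\[
\gamma=\frac1{4(m+n+1)},\qquad k=L^{1/4}s^{-\gamma},\qquad r=k\sqrt s.
\]
Then $k\ge10$ and $\gamma\le1/16$. By \eqref{balls}, for every $y$,
\begin{equation}\label{inside}
B_s(y,kr)\subset B_1(y,L^{1/2}s^{1/4}).
\end{equation}
We claim that
\begin{equation}\label{nc}
V_s(B_s(y,r))\ge r^n/C\qquad\text{for }y\in B_1(p,2L).
\end{equation}
Let $t=\min\{1,r^2/(4\beta^2A)\}$, so that $\sqrt t\le r\le L\sqrt t$. If $t\le s$, then \eqref{nc} holds because the flow is $(A,L)$-controlled. Otherwise Lemma \ref{shrink} gives $B_s(y,r)\supset B_t(y,r/2)$. By \eqref{gain}, this set has $g(s)$-volume at least $(r/2)^n/A-C_L\delta r^n$. So \eqref{nc} holds for small $\delta$.

\medskip\noindent\textbf{Step 2. The integral of the scalar curvature at time $s$.}
Put $h=\scal+\kappa\ell\ge0$. We show that for $\rho\le2L$,
\begin{equation}\label{h}
s\int_{B_1(p,\rho)}h\,dV_s\le CL^{-1/6}s^{2\gamma/3}\,V_s\big(B_1(p,\rho+L^{1/2}s^{1/4})\big)+C_L\delta\,s^{1/2}.
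\end{equation}
By \eqref{gain}, the contribution of $\kappa\ell$ is bounded by the last term. Call $y\in B_1(p,\rho)$ \emph{good} if $\ell(\cdot,s)\le r^{-2}$ on $B_s(y,kr)$, and \emph{bad} otherwise.

Let $y$ be good. To use Lemma \ref{static}, we first make the metric complete. Take $f$ from Lemma \ref{test} for $(y,s)$, and let $\chi$ be a fixed cut-off function of $f/(kr)$, with values in $[0,1]$, equal to $1$ on $B_s(y,kr/4)$ and supported in $B_s(y,kr)$. Since $kr\sqrt s=r^2$, we have $|\nabla\chi|^2+|\nabla^2\chi|\le Cr^{-2}$ with respect to $g(s)$. The metric $\tilde g=\chi^{-2}g(s)$ is complete on the component of $\{\chi>0\}$ containing $y$, and
\[
\Ric_{\tilde g}=\Ric+(n-2)\frac{\nabla^2\chi}{\chi}+\Big(\frac{\Delta\chi}{\chi}-(n-1)\frac{|\nabla\chi|^2}{\chi^2}\Big)g(s)\ge-Cr^{-2}\tilde g.
\]
It agrees with $g(s)$ on $B_s(y,2r)$. By \eqref{nc}, Lemma \ref{static} applies to $r^{-2}\tilde g$ with $Q=Ak^2$. Together with Bishop--Gromov it gives
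\[
s\int_{B_s(y,r)}|\scal|\,dV_s\le Ck^{-2/3}r^n\le Ck^{-2/3}V_s(B_s(y,r/2)).
\]
Sum this over a maximal set of good points that is $r$-separated for $d_s$. By \eqref{inside}, the good points contribute at most the first term on the right of \eqref{h}.

Every bad point lies within $g(s)$-distance $kr$ of
\[
Z=\{z\in B_1(p,3L-1):\ell(z,s)>r^{-2}\}.
\]
For $z\in Z$, \eqref{bg} shows that $\ell(\cdot,s)\ge r^{-2}/2$ on $B_s(z,k^{-2}\sqrt s/C)$. The integral of $\ell$ over this ball is at least $k^{-2n-2}s^{n/2-1}/C$. By \eqref{gain} with $t=1$, a maximal $\sqrt s$-separated subset of $Z$ has at most $C_L\delta k^{2n+2}s^{1-n/2}$ points.

The $g(s)$-balls of radius $2k^2\sqrt s$ about these points cover the bad set. Each lies in the concentric $g(1)$-ball of radius $L$, so by Lemma \ref{growth} its volume is at most $C_Lk^{2m}s^{n/2}$. The bad set therefore has $g(s)$-volume at most
\[
C_L\delta\,k^{2m+2n+2}s\le C_L\delta\,s^{1/2}.
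\]
Since $s|\scal|\le\kappa A$, this proves \eqref{h}.

\medskip\noindent\textbf{Step 3. Summation over scales.}
Put $s_j=2^{-j}$, $\rho_0=2L$ and $\rho_{j+1}=\rho_j-L^{1/2}s_j^{1/4}$. Then $\rho_j\ge L$ for all $j$. Let
\[
\Omega_j=B_1(p,\rho_j),\qquad v_j=V_{s_j}(\Omega_j),\qquad I_j=\int_{s_{j+1}}^{s_j}\int_{\Omega_{j+1}}h\,dV_s\,ds.
\]
For $s\in[s_{j+1},s_j]$, \eqref{gcomp} gives $V_s(\Omega_j)\le Cv_j$. Also $v_0\ge1/A$. For small $\delta$, inequality \eqref{h} thus yields
\[
I_j\le CL^{-1/6}2^{-2\gamma j/3}(v_j+v_0).
\]
Since $\scal\le h$, we have $v_{j+1}\le v_j+I_j$. Iterating, $v_j+v_0\le2v_0\prod_i(1+C2^{-2\gamma i/3})\le Cv_0$. Hence $I_j\le CL^{-1/6}2^{-2\gamma j/3}v_0$.

Finally, we have
\[
\partial_s\big((w_1/w_s)^n\,dV_s\big)=-h\,(w_1/w_s)^n\,dV_s.
\]
On $B_1(p,L)$, \eqref{small} gives $(w_1/w_s)^n\le s^{-\kappa\delta}\le s^{-\gamma/3}$ for small $\delta$. Integrating over $B_1(p,L)\times[0,1]$, we obtain
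\[
\int_{B_1(p,L)}w_1^n\,dV_0\le v_0+\sum_{j\ge0}2^{\gamma(j+1)/3}I_j\le(1+CL^{-1/6})\,v_0.
\]
As $C$ does not depend on $L$, this is \eqref{upper} for $L\ge L_0(n,A)$.
\end{proof}

The Sobolev inequality enters only in the next lemma. It is essential that $v$ does not depend on $A$.

\begin{lem}\label{C}
In the situation of Proposition \ref{B}, suppose also that $\delta\le L^{-2}$ and that for all $\varphi\in C_c^\infty(N)$,
\[
\Big(\int|\varphi|^{\frac{2n}{n-2}}\,dV_0\Big)^{\frac{n-2}n}\le S\int\big(|\nabla\varphi|_0^2+L^{-2}\varphi^2\big)\,dV_0.
\]
Then there are $v=v(n,S)\in(0,\omega_n/2]$ and $K_0=K_0(n,L)\ge\max\{1,2\omega_n\}$ such that
\[
V_1(B_1(p,r))\ge vr^n\quad\text{for }r\le2L,\qquad \frac v2\le V_0(B_1(p,1))\le\int_{B_1(p,1)}w_1^n\,dV_0\le K_0.
\]
\end{lem}

\begin{proof}
Let $V=V_1(B_1(p,2L))$. On $B_1(p,10L)$ we have $\Ric_{g(1)}\ge-(n-1)L^{-2}$. Bishop--Gromov and \eqref{lower} give $V\le C(n)L^n$ and $V_0(B_1(p,L/2))\ge c(n)V$. Insert $\varphi=(1-d_1(p,\cdot)/L)_+$ in the Sobolev inequality. By \eqref{w} and \eqref{upper},
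\[
c(n)V^{\frac{n-2}n}\le2SL^{-2}\int_{B_1(p,L)}w_1^n\,dV_0\le4SL^{-2}V.
\]
Hence $V\ge c(n)S^{-n/2}L^n$. The assertions follow from Bishop--Gromov, \eqref{lower} and \eqref{upper}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We choose the constants in the following order. All of them depend only on $n$ and $S$.
\begin{enumerate}
\item Take $v$ from Lemma \ref{C}, and then $C_0,T_0$ from Lemma \ref{decay}. Put $A_0=2C_0$ and $A=\max\{2\Theta A_0,4^n/v\}$.
\item With $L_0,\delta_0$ from Proposition \ref{B}, put $L=\max\{L_0,T_0^{-1/2}\}$ and
\[
\delta=\min\Big\{\delta_0,\frac1{2L^2},\frac1{32(n-1)}\Big\}.
\]
\item Take $K_0$ from Lemma \ref{C}. Let $K=C(n)K_0$, where $C(n)\ge1$ is the dimensional constant arising in Claim \ref{rough} below. Put $\eta=\delta/(2K)$.
\item With $D_0$ from Proposition \ref{A}, put $D=\max\{D_0,20L\}$, and take $\varepsilon_1,C_1$ for this $D$. Put $\varepsilon_0=\min\{\varepsilon_1,\delta/(4C_1)\}$ and $R=10D+\beta\sqrt A+1$.
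\item Let $\nu=\nu(n,A)\in(1,2]$ be as in Claim \ref{rough}. Choose $\tau>0$ with
\[
2\tau\le\min\{\varepsilon_0,R^{-2}\},\qquad\frac{4R\sqrt\tau}{1-\nu^{-1/2}}\le\frac12.
\]
\end{enumerate}

We construct flows starting at $g_0$ on $N_i\times[0,t_i]$, where
\[
N_i=B_0(x_0,r_i),\qquad r_0=s_0-1,\qquad r_{i+1}=r_i-4R\sqrt{t_i},\qquad t_{i+1}=\nu t_i.
\]
They will satisfy the following a priori assumptions for all $t\in(0,t_i]$.
\begin{description}
\item[(APA 1)] $|\Rm|\le A_0/t$ and $\ell\le\delta/t$ on $N_i$.
\item[(APA 2)] $V_t(B_t(x,r))\ge vr^n$ whenever $r\le L\sqrt t$ and $B_t(x,r)\cc N_i$.
\item[(APA 3)] $\int_{B_t(x,\sqrt t)}w_t^n\,dV_0\le K_0t^{n/2}$ whenever $B_t(x,\sqrt t)\cc N_i$.
\end{description}

Lemma \ref{extend}, with $\rho$ small, gives a flow on a neighborhood of the compact set $\overline{N_0}$. This flow is smooth and $v<\omega_n<K_0$, so the assumptions hold for some $t_0\in(0,\tau)$, which may depend on $g_0$. Suppose now that they hold for some $i$ with $t_i<\tau$. We first extend the flow with worse constants.

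\begin{claim}\label{rough}
On $N''=B_0(x_0,r_i-2R\sqrt{t_i})$ the flow extends to $[0,t_{i+1}]$ and satisfies $|\Rm|\le A/t$ and $\ell\le1/(8(n-1)t)$. For balls compactly contained in $N''$, {\rm(APA 2)} holds with $1/A$ in place of $v$, and {\rm(APA 3)} holds with $K$ in place of $K_0$.
\end{claim}

\begin{proof}
Let $N'=B_0(x_0,r_i-R\sqrt{t_i})$. By Lemma \ref{shrink}, $B_{t_i}(x,10\sqrt{t_i})\cc N_i$ for all $x\in N'$. Apply Lemma \ref{extend} to $(N_i,g(t_i))$ with $\rho^2=t_i/A_0$. This continues the flow smoothly on $N'$ for a further time $t_i/(\Theta A_0)$, during which $|\Rm|\le\Theta A_0/t_i\le A/t$.

For $x\in N''$, Lemma \ref{shrink} gives $B_{t_i/2}(x,\sqrt{t_i})\cc N'$. By Shi's estimates, started at time $t_i/2$, the function $\ell(x,\cdot)$ is $C(n,A)t_i^{-2}$-Lipschitz on the new time interval. Since $\ell(x,t_i)\le1/(32(n-1)t_i)$, we can choose $\nu=\nu(n,A)$ with $0<\nu-1\le1/(\Theta A_0)$ such that on $N''\times[t_i,\nu t_i]$,
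\[
\ell\le\frac1{8(n-1)t},\qquad\tfrac12g(t_i)\le g(t)\le2g(t_i),\qquad w_t^n\le2w_{t_i}^n.
\]
For such $t$, a ball $B_t(x,r)\cc N''$ with $r\le L\sqrt t$ contains $B_{t_i}(x,r/2)$. By (APA 2) its volume is at least $4^{-n}vr^n\ge r^n/A$. Moreover $B_t(x,\sqrt t)\subset B_{t_i}(x,2\sqrt{t_i})$, so (APA 3) and covering give the last assertion with $K=C(n)K_0$.
\end{proof}

\begin{claim}\label{improve}
The extended flow satisfies {\rm(APA 1)--(APA 3)} on $N_{i+1}\times(0,t_{i+1}]$.
\end{claim}

\begin{proof}
Fix $p\in N_{i+1}$ and $T\in(0,t_{i+1}]$, so that $T\le2\tau$. The set $N=B_0(p,R\sqrt T)$ lies in $N''\cap B_0(p,1)$. By Lemma \ref{shrink}, $B_T(p,10D\sqrt T)\cc N$.

Consider the rescaled flow $T^{-1}g(Tt)$ on $N\times[0,1]$. By Claim \ref{rough} it is $(A,L)$-controlled and satisfies \eqref{V}. By \eqref{spec} it satisfies \eqref{F} with $\alpha=\alpha_0T\le\varepsilon_0$. Since
\[
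C_1(\varepsilon+\alpha)+\eta K\le\delta,
\]
Proposition \ref{A} gives \eqref{small}. Since $T\le L^{-2}$, inequality \eqref{sob} gives the Sobolev inequality needed in Lemma \ref{C}. Applying that lemma and scaling back, we obtain
\begin{gather}
\ell\le\delta/t\quad\text{on }B_T(p,10L\sqrt T)\times(0,T],\label{e1}\\
V_T(B_T(p,r))\ge vr^n\quad\text{for }r\le2L\sqrt T,\label{e2}\\
\frac v2\,T^{n/2}\le V_0\big(B_T(p,\sqrt T)\big)\le\int_{B_T(p,\sqrt T)}w_T^n\,dV_0\le K_0T^{n/2}.\label{e3}
\end{gather}
Proposition \ref{A} also gives
\begin{equation}\label{e4}
\ell(p,t)\le C_1(\varepsilon/t+\alpha_0)+\eta\,t/T^2\quad\text{for }t\in(0,T].
\end{equation}

Only the bound for $|\Rm|$ remains. We apply Lemma \ref{decay} on $B_T(p,10L\sqrt T)\times[T/2,T]$ with $r=L\sqrt T$. By \eqref{balls}, the balls $B_t(p,r)$ are compactly contained in this domain. By \eqref{e1}, $\ell\le2\delta/T\le r^{-2}$ there. The volume hypothesis is \eqref{e2} with $T/2$ in place of $T$, and $T/2\le T_0r^2$ by the choice of $L$. Hence $|\Rm|(p,T)\le2C_0/T=A_0/T$.
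\end{proof}

We stop at the first $i$ with $t_i\ge\tau$. By the choice of $\tau$,
\[
r_0-r_i=4R\sum_{j<i}\sqrt{t_j}\le\frac12.
\]
So the flow is defined on $B_0(x_0,s_0-\frac32)\times[0,\tau]$. For $x\in B_0(x_0,s_0-2)$ and $t\le\tau$, the ball $B_t(x,\sqrt t)\subset B_0(x,R\sqrt\tau)$ is compactly contained in this domain. The first line of \eqref{concl} follows from (APA 1), (APA 2) and \cite{CGT}. The second is \eqref{e4} with $T=\tau$, and the third is \eqref{e3}. This proves Theorem \ref{main}.\qed

\section{Proofs of the corollaries and an example}

Decreasing $\varepsilon_0$ and $\tau$, we may assume that \eqref{concl} implies $\ell\le1/(8(n-1)t)$. Then $d_t\le(t/s)^{1/8}d_s$ for $0<s\le t$ on the complete flows below.

\begin{proof}[Proof of Corollary \ref{global}]
We argue as in \cite[Section 8]{Lai}. Apply Theorem \ref{main} with $s_0\to\infty$. Chen's local estimate \cite[Theorem 3.1]{Chen}, in the form \cite[Lemma 8.1]{Lai}, says the following. If $|\Rm|\le C/t$ on $B_t(y,r)\cc M$ for all $t$, and $|\Rm|\le r^{-2}$ on $B_0(y,r)$ at time $0$, then $|\Rm|(y,t)\le C'(n,C)r^{-2}$.

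So on each compact set our flows have curvature bounded independently of $s_0$, up to $t=0$. Shi's estimates with smooth initial data \cite[Lemma 8.2]{Lai} bound all derivatives. A subsequence therefore converges smoothly on compact sets to a flow on $M\times[0,\tau]$ satisfying \eqref{concl}. It is complete by Lemma \ref{shrink}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Apply Corollary \ref{global} to $\lambda^{-2}g_0$ with $\alpha_0=0$, and scale back. We get flows on $[0,\lambda^2\tau]$ with $|\Rm|\le C/t$, $\inj\ge\sqrt{t/C}$ and $\ell\le C(\varepsilon/t+t/\lambda^4)$. As $\lambda\to\infty$, the compactness argument above gives the required flow on $[0,\infty)$.

We conclude as in \cite{HL}. For each $\rho>0$ and all large $t$,
\[
B_1(x,\rho)\subset B_t(x,t^{1/8}\rho)\subset B_t(x,\sqrt{t/C}).
\]
Thus every compact subset of $M$ lies in an open set diffeomorphic to $\mathbb R^n$. By the theorem of Brown and Stallings (see \cite{Mil}), a manifold with this property is diffeomorphic to $\mathbb R^n$. The last assertion follows from H\"older's inequality.
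\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Run the flow of Corollary \ref{global} on each $M_i$. Constants may now depend on $v_1$, but not on $i$. We claim that for some uniform $T\in(0,\tau]$ and all $t\le T$,
\begin{equation}\label{dist}
d_0-C\sqrt t\le d_t\le C(d_0+\sqrt t).
\end{equation}
The first inequality is Lemma \ref{shrink}. For the second we use a counting argument of He (see \cite[Section 2]{LTam}). Choose a maximal subset $\{z_j\}$ of $B_0(x,\sqrt t)$ that is $2\sqrt t$-separated for $d_t$. The balls $B_t(z_j,\sqrt t)$ are disjoint and lie in $B_0(x,C\sqrt t)$. By \eqref{concl}, each has initial volume at least $t^{n/2}/C$. So there are at most $C$ of them. Since $B_0(x,\sqrt t)$ is connected, its $d_t$-diameter is at most $C\sqrt t$. Subdividing a $g(0)$-geodesic gives \eqref{dist}.

Suppose $d_0=d_0(x,y)\le\sqrt T$. For $t\le T$ we have $(t/T)^Cd_t\le d_T\le(T/t)^{1/8}d_t$. We use \eqref{dist} with $t=d_0^2$ for an upper bound, and with $t$ a small fixed multiple of $d_0^2$ for a lower bound. For a uniform exponent $a\ge1$ this gives
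\begin{equation}\label{holder}
C^{-1}d_0^{\,a}\le d_T\le Cd_0^{3/4}.
\end{equation}

By \eqref{concl} and Shi's estimates, a subsequence of $(M_i,g_i(T),x_i)$ converges smoothly to a complete $n$-manifold $(M_\infty,g_\infty,x_\infty)$. By \eqref{dist} and \eqref{holder}, the initial distance functions pulled back to $M_\infty$ are locally bounded and equicontinuous. A further subsequence converges locally uniformly to a metric $d_\infty$, which is locally bi-H\"older equivalent to $d_{g_\infty}$. By \eqref{dist}, initial balls of fixed radius about $x_i$ lie in $g_i(T)$-balls of uniformly bounded radius. Hence $(M_\infty,d_\infty,x_\infty)$ is the pointed Gromov--Hausdorff limit.
\end{proof}

\begin{example}\label{example}
Let $n\ge4$ and $a\in(0,1]$. On $\mathbb R^{n-1}\times\mathbb R$ consider
\[
g=dx^2+f(x)^2dz^2,\qquad f=(1+|x|^2)^{a/2}.
\]
Its curvature is given by $-\nabla^2f/f$, so $\ell\le C(n)a|x|^{-2}$. For $p=1,2$ we have $\operatorname{div}(f|x|^{-p}x)\ge(n-1-p)f|x|^{-p}$ on $\mathbb R^{n-1}$. Integration by parts gives the Hardy inequalities
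\[
\int|x|^{-p}|\varphi|^p\,dV\le C(n)\int|\nabla_x\varphi|^p\,dV.
\]
The case $p=2$ shows that $\int\ell\varphi^2\,dV\le C(n)a\int|\nabla\varphi|^2\,dV$.

Next, $f|\varphi|\le\int|\partial_{x_j}(f\varphi)|\,dx_j$ for each $j$, and $|\varphi|\le\int|\partial_z\varphi|\,dz$. Multiply these $n$ inequalities, as in Gagliardo's proof of the Sobolev inequality. Using $|\nabla f|\le f/|x|$ and the case $p=1$, we get $\|\varphi\|_{L^{n/(n-1)}}\le C(n)\|\nabla\varphi\|_{L^1}$ for $g$. This implies the $L^2$ Sobolev inequality with $S=S(n)$. So for small $a$, Corollary \ref{gap} applies to $g$, and Theorem \ref{main} applies uniformly to all the metrics $\lambda^{-2}g$.

On the other hand, $B_g(0,2r)\supset\{|x|<r,\ |z|<r\}$, so $\Vol\,B_g(0,2r)\ge cr^{n+a}$. For $\lambda^{-2}g$, the volume of a ball of any fixed radius about $0$ therefore tends to infinity with $\lambda$. These metrics satisfy no uniform strong Kato bound, since such a bound gives a uniform upper volume bound \cite[Section 2]{Lee}. For the same reason they are not uniformly bi-Lipschitz to metrics with a uniform lower Ricci bound. Finally, $\scal=-2\Delta f/f$ is negative and independent of $z$. Hence on the unit ball about $0$, the infimum of the scalar curvature tends to $-\infty$ and $\|\Rm\|_{L^{n/2}}$ tends to infinity.
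\end{example}

\end{document}
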